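\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\den}{\mathfrak{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Chern Bands with Constant Berry Curvature and Constant Quantum Metric}
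\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bloch bands of two-dimensional lattice models with finitely many orbitals. We prove that a band of any nonzero Chern number can have constant Berry curvature $F$ and constant quantum metric $g$ at the same time, and that this is possible exactly when $2\sqrt{\det g}>|F|$. This answers a question of Varjas, Abouelkomsan, Yang and Bergholtz, who conjectured that no such band exists. If $2\sqrt{\det g}=(1+\varepsilon)|F|$, the least number of orbitals is asymptotic to $\frac{\sqrt3}{2\pi}\log\frac1\varepsilon$. More generally, we find the sharp exponential rate at which the geometry of a band with $N$ orbitals can approach that of the lowest Landau level. The construction combines perturbed theta functions with Nash's embedding theorem. The lower bound comes from the linear programming method for circle packings.
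\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the geometry of an isolated Bloch band of a planar crystal. Let $\Gamma\subseteq\R^2$ be the reciprocal lattice, and let $\T=\R^2/\Gamma$ be the Brillouin zone, of area $|\Gamma|$. A \emph{band with $N$ orbitals} is a smooth family $P(k)$, $k\in\R^2$, of orthogonal projections of rank one in $\C^N$ such that
\begin{equation}\label{band}
P(k+\gamma)=W_\gamma P(k)W_\gamma^*,\qquad W_\gamma=\operatorname{diag}\big(e^{i\gamma\cdot r_1},\dots,e^{i\gamma\cdot r_N}\big),\qquad\gamma\in\Gamma,
\end{equation}
for some orbital positions $r_1,\dots,r_N\in\R^2$. Write $P=uu^*$ with a smooth unit vector $u$ on $\R^2$. The \emph{quantum metric} and the \emph{Berry curvature} are the periodic quantities
\begin{equation}\label{qgt}
g_{lm}=\Re\big(\partial_lu^*(1-P)\partial_mu\big),\qquad F=2\Im\big(\partial_1u^*(1-P)\partial_2u\big).
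\end{equation}
The mean of $F$ is $\bar F=2\pi C/|\Gamma|$, where $C\in\Z$ is the Chern number, and by the Cauchy--Schwarz inequality
\begin{equation}\label{roy}
\tr g\geq2\sqrt{\det g}\geq|F|.
\end{equation}
We are interested in bands of uniform geometry, that is, in solutions of
\begin{equation}\label{UG}\tag{UG}
F\equiv\text{const}\neq0,\qquad g\equiv\text{const}.
\end{equation}
Landau levels satisfy \eqref{UG}, but they require infinitely many orbitals. Our main result, Theorem \ref{Main}, determines all constants for which \eqref{UG} has a solution with finitely many orbitals. It also gives the asymptotically least number of orbitals as \eqref{roy} approaches equality.

The construction has two steps. First, we take the theta functions of an almost hexagonal sublattice of $\Gamma$ and mix in a small component from higher Landau levels. This component cancels the leading oscillations of the density, the current and the metric, so that the error is essentially squared. Second, we remove the remaining error exactly by adding a fixed number of orbitals. For the lower bound, we show that a nearly ideal band yields a vector which is almost orthogonal to all its short magnetic translates. This is a packing condition, and we exploit it by Poisson summation.

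The metric in \eqref{qgt} goes back to Provost and Vall\'ee \cite{PV80}. Interest in \eqref{UG} comes from fractional Chern insulators, where one looks for lattice bands that imitate a Landau level. Parameswaran, Roy and Sondhi \cite{PRS12} related uniformity of $F$ to the algebra of projected density operators. Roy \cite{Roy14} observed \eqref{roy} and showed that the density algebra of the lowest Landau level is recovered if \eqref{UG} holds with $2\sqrt{\det g}=|F|$. Since the numerical study of Jackson, M\"oller and Roy \cite{JMR15}, a band is commonly judged by its \emph{trace defect} and its \emph{curvature variance},
\begin{equation}\label{merit}
\tau(P):=\frac{\langle\tr g\rangle}{|\bar F|}-1\geq0,\qquad\sigma(P)^2:=\Big\langle\Big(\frac F{\bar F}-1\Big)^2\Big\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the mean over $\T$. Bands with $\tau=0$ are called \emph{ideal}. We refer to \cite{WCMLY21} and the review \cite{CW26} for their theory, and to \cite{WRS26} for the optimization of \eqref{merit} over the orbital positions of a given model.

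Ideal bands with finitely many orbitals exist, for example in the model of Kapit and Mueller \cite{KM10}. Mera and Ozawa \cite{MO21} used Bergman kernels to build ideal bands whose geometry becomes uniform as the number of orbitals and the Chern number tend to infinity together. They also showed that the limiting geometry is not attained with finitely many orbitals. Varjas, Abouelkomsan, Yang and Bergholtz \cite{VAYB22} proved that $F$ can be a nonzero constant for $N\geq3$ but not for $N=2$, and that $\tau=\sigma=0$ is impossible for any choice of orbital positions. In the conclusion of \cite{VAYB22} they ask whether \eqref{UG} can hold once the ideal condition is dropped. They conjecture that it cannot, and phrase this as the assertion that no flat torus in a complex projective space has nonzero Chern number.

\subsection*{Main Result}
We answer this question and give the sharp quantitative form of the no-go theorems in \cite{MO21,VAYB22}.

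\begin{theorem}\label{Main}
Fix a lattice $\Gamma$ and an integer $C\neq0$, and let $\bar F=2\pi C/|\Gamma|$.
\begin{enumerate}[label=(\roman*)]
\item A constant positive definite matrix $g$ is the quantum metric of a band with finitely many orbitals and $F\equiv\bar F$ if and only if $2\sqrt{\det g}>|\bar F|$.
\item Let $g_0$ be positive definite with $2\sqrt{\det g_0}=|\bar F|$. The least number $N(\varepsilon)$ of orbitals of a band with $F\equiv\bar F$ and $g\equiv(1+\varepsilon)g_0$ satisfies
\[
N(\varepsilon)=\frac{\sqrt3}{2\pi}\log\frac1\varepsilon+O\Big(\sqrt{\log\tfrac1\varepsilon}\Big),\qquad\varepsilon\to0.
\]
\item Among all bands with $N$ orbitals and Chern number $C$,
\[
\inf_P\big(\tau(P)+\sigma(P)^2\big)=\exp\Big(-\frac{2\pi}{\sqrt3}N+O(\sqrt N)\Big),\qquad N\to\infty.
\]
The same formula holds if the infimum is restricted to ideal bands, or to solutions of \eqref{UG}.
\end{enumerate}
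\end{theorem}

In particular, exact uniformity costs nothing at leading order, and the leading constants depend neither on $\Gamma$ nor on $C$. The necessity in (i) is due to \cite{Roy14,MO21,VAYB22}, and we recover it from our lower bound. To our knowledge the other assertions are new.

Let us state precisely what the constant in the lower bounds rests on. We prove a lower bound for every auxiliary function of the Cohn--Elkies linear program in the plane (Proposition \ref{lower}). The published function of Cohn and Elkies \cite{CE03} gives the lower bounds in (ii) and (iii) with $1.732$ in place of $\sqrt3=1.73205\ldots$. The exact value uses the optimal function of the recent computer-assisted preprint \cite{OAI26}, quoted as Theorem \ref{magic}. Part (i) and all upper bounds are independent of that preprint.

Solutions of \eqref{UG} with \emph{large} $g$ follow rather quickly from Nash's embedding theorem \cite{Nash56}, and they already disprove the conjecture (Remark \ref{torus}). This soft part of the argument is related to the universal connections of Narasimhan and Ramanan \cite{NR61}, to Tischler's symplectic embeddings \cite{Tischler77} and to the $C^1$ isometric symplectic embeddings of D'Ambra and Loi \cite{DL02}. The main work is to reach the threshold in \eqref{roy} with the optimal number of orbitals. The same correction step also characterizes the nonconstant pairs $(F,g)$ that occur, up to an arbitrarily small increase of $g$ (Theorem \ref{general}).

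Our bands are smooth, so the Hamiltonian $1-P$ has hopping amplitudes that decay faster than any power. We make no claim about models of finite range.

\subsection*{Organization of the paper}
Section \ref{S2} rewrites the problem in terms of magnetic Bloch functions, splits it into an approximation and an exact correction, and carries out the correction. Section \ref{S3} constructs the approximation. In Section \ref{S4} we prove the lower bound and deduce Theorem \ref{Main}. The appendices contain the facts on Landau levels (\ref{AppA}) and on the linear programming bound (\ref{AppB}) that we use, and the result on nonconstant geometries (\ref{AppC}).

\section{Preliminaries}\label{S2}

\subsection{Notation}
We identify $\R^2$ with $\C$ and write $y\wedge k:=y_1k_2-y_2k_1=\Im(\bar yk)$. For a lattice $\Lambda$ we denote its covolume by $|\Lambda|$ and set
\[
\Lambda^\circ:=\{y\in\R^2:y\wedge\lambda\in\Z\text{ for all }\lambda\in\Lambda\}=|\Lambda|^{-1}\Lambda.
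\]
Thus $|\Lambda^\circ|=|\Lambda|^{-1}$ and $(\Lambda^\circ)^\circ=\Lambda$. The functions $e_y(k):=e^{2\pi i\,y\wedge k}$, $y\in\Lambda^\circ$, form the Fourier basis of $\R^2/\Lambda$. ``Periodic'' means $\Gamma$-periodic.

The $C^1$ norm of a scalar, vector or matrix field is the larger of the suprema of the field and of its gradient, with the operator norm on matrices. For a triple of fields we take the largest of the three norms. Inner products $(\cdot,\cdot)$ are linear in the first argument, and $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Implicit constants may depend on $\Gamma$. The letter $p$ denotes an absolute exponent, which may increase from line to line.

\subsection{Setting and Framework}\label{setting}
Under a linear change of the variable $k$, the metric transforms as a quadratic form and $F$ as a $2$-form. The quantities \eqref{merit} are invariant under dilations and reflections. We may therefore assume from now on that
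\begin{equation}\label{normal}
\bar F=2\pi,\qquad|\Gamma|=C\geq1.
\end{equation}
In parts (i) and (ii) of Theorem \ref{Main} we may assume in addition that the metric is a multiple of the identity. In particular, $g_0=\pi\Id$.

The potential $A^0=\pi(-k_2,k_1)$ has curl $2\pi$. We use the covariant derivatives $\nabla_l:=\partial_l-iA^0_l$ and the ladder operators
\[
b:=\frac{\nabla_1+i\nabla_2}{2\sqrt\pi},\qquad b^*:=-\frac{\nabla_1-i\nabla_2}{2\sqrt\pi}.
\]
Since $[\nabla_1,\nabla_2]=-2\pi i$, we have
\begin{equation}\label{ladder}
[b,b^*]=1,\qquad\nabla_1=\sqrt\pi(b-b^*),\qquad\nabla_2=-i\sqrt\pi(b+b^*).
\end{equation}
For $y\in\R^2$, the parallel transport $D_y=\exp(y\cdot\nabla)$ and the magnetic translation $T_y$ are given by
\[
D_ys(k):=e^{i\pi y\wedge k}s(k+y),\qquad T_ys(k):=e^{-i\pi y\wedge k}s(k+y).
\]
A direct computation shows that $T_y$ commutes with $\nabla_1$, $\nabla_2$ and every $D_{y'}$, and that
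\begin{equation}\label{weyl}
T_yT_{y'}=e^{i\pi y\wedge y'}T_{y+y'},\qquad D_yD_{y'}=e^{-i\pi y\wedge y'}D_{y+y'},\qquad e_ys=D_yT_{-y}s.
\end{equation}

Let $\Lambda$ be a lattice with $|\Lambda|\in\N$. A \emph{multiplier} on $\Lambda$ is a map $c:\Lambda\to U(1)$ with $c(\lambda)c(\lambda')=e^{i\pi\lambda\wedge\lambda'}c(\lambda+\lambda')$. In a basis $\lambda_1,\lambda_2$, an example is $c(m_1\lambda_1+m_2\lambda_2)=(-1)^{m_1m_2|\Lambda|}$. The quotient of two multipliers is a character. We set
\[
\cH(\Lambda,c):=\{s\in L^2_{\mathrm{loc}}(\R^2):T_\lambda s=c(\lambda)s\text{ for all }\lambda\in\Lambda\},
\]
where $(s,s')$ is the mean of $s\overline{s'}$ over $\R^2/\Lambda$. This is the space of square integrable sections of a Hermitian line bundle of degree $|\Lambda|$ on $\R^2/\Lambda$. By \eqref{weyl}, $T_y$ acts unitarily on it if $y\in\Lambda^\circ$. We fix a multiplier $c_0$ on $\Gamma$.

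\begin{definition}
An \emph{orbital} is a smooth function which belongs to $\cH(\Gamma,c)$ for some multiplier $c$. The \emph{density} of a tuple $s=(s_1,\dots,s_N)$ of orbitals is the periodic triple $\den(s)=(\rho,j,h)$ with
\[
\rho:=\sum_a|s_a|^2,\qquad j_l:=\Im\sum_a\nabla_ls_a\,\overline{s_a},\qquad h_{lm}:=\Re\sum_a\nabla_ls_a\,\overline{\nabla_ms_a}.
\]
We call $j$ the \emph{current} of $s$.
\end{definition}

The orbitals of a tuple may have different multipliers. Densities add when tuples are concatenated, and $\den(\sqrt t\,s)=t\,\den(s)$ for $t\geq0$. The following lemma translates between tuples and bands.

\begin{lemma}\label{dict}
\begin{enumerate}[label=(\alph*)]
\item If $\den(u)=(1,j,h)$, then $P=uu^*$ is a band with $F=2\pi+\curl j$ and $g=h-j\otimes j$.
\item Every band with $\bar F=2\pi$ arises in this way with $j=j_F:=(-\partial_2\psi,\partial_1\psi)$, where $\psi$ is the periodic solution of $\Delta\psi=F-2\pi$ with mean zero.
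\item If in (a) we have $j=(-\partial_2\psi,\partial_1\psi)$ for a real function $\psi$, then
\begin{equation}\label{dbar}
4\pi\,|b(e^\psi u)|^2=e^{2\psi}(\tr g-F).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $u$ set $A_l:=\Im(u^*\partial_lu)$. Then $(1-P)\partial_lu=(\partial_l-iA_l)u$ and $F=\curl A$.

In (a) we have $A=A^0+j$, which gives both formulas. If $c_a$ is the multiplier of $u_a$, then $u_a(k+\gamma)=e^{i\pi\gamma\wedge k}c_a(\gamma)u_a(k)$. Writing the character $c_a/c_0$ as $e^{i\gamma\cdot r_a}$, we obtain \eqref{band}.

In (b), the fields $A$ and $A^0+j_F$ have the same curl on $\R^2$. After multiplying $u$ by a phase, they are equal. By \eqref{band} there are real functions $\vartheta_\gamma$ with $u(k+\gamma)=e^{i\vartheta_\gamma(k)}W_\gamma u(k)$. The gradient of $\vartheta_\gamma$ is $A(k+\gamma)-A(k)=A^0(\gamma)$, so $\vartheta_\gamma-\pi\gamma\wedge k$ is constant. Hence $T_\gamma u_a$ is a unimodular multiple of $u_a$, and $u_a$ is an orbital by \eqref{weyl}.

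In (c), we have
\[
(1-P)(\partial_1+i\partial_2)u=\big(\nabla_1+i\nabla_2-i(j_1+ij_2)\big)u=e^{-\psi}(\nabla_1+i\nabla_2)(e^\psi u).
\]
By \eqref{qgt}, the squared length of the left-hand side is $\tr g-F$.
\end{proof}

\subsection{Landau levels}
Let $\cF$ be the Fock space of entire functions of $w\in\C$, with orthonormal basis $w^m/\sqrt{m!}$, $m\geq0$. Note that $(\varphi,1)=\varphi(0)$. Let $\cK(\Lambda,c)$ be the kernel of $b$ in $\cH(\Lambda,c)$. We use the following classical decomposition, whose proof is recalled in Appendix \ref{AppA}.

\begin{proposition}\label{landau}
The space $\cK(\Lambda,c)$ consists of smooth functions and has dimension $|\Lambda|$. The map $w^m\otimes\theta\mapsto(b^*)^m\theta$ extends to a unitary identification $\cF\otimes\cK(\Lambda,c)=\cH(\Lambda,c)$. For $y\in\Lambda^\circ$, the operator $T_y$ acts on the second factor. The operators $b$, $b^*$ and $D_y$, $y\in\R^2$, act on the first factor by $b=\partial_w$, $b^*=w$ and
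\begin{equation}\label{fock}
(D_y\varphi)(w)=e^{-\pi|y|^2/2-\sqrt\pi\,yw}\,\varphi(w+\sqrt\pi\,\bar y).
\end{equation}
\end{proposition}

We denote by $\cF_0$ the linear span of the functions $D_yw^m$. It is invariant under $\nabla_1$, $\nabla_2$ and all $D_y$.

\subsection{Decomposition of \eqref{UG} and treatment of the exact correction}
By Lemma \ref{dict}, we have to realize the density $(1,0,(1+\varepsilon)\pi\Id)$. We split it into a main part close to $(1,0,\pi\Id)$, the density of the lowest Landau level, and a small remainder. The main part is provided by the following theorem, which is proved in Section \ref{S3}.

\begin{theorem}\label{approx}
For every sufficiently large $R$ there is an integer $n=\frac{\sqrt3}2R^2+O(R)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item There is an ideal band with $n$ orbitals, $\bar F=2\pi$ and $\sigma^2\lesssim R^4e^{-\pi R^2}$.
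\item There is a tuple $s$ of $n$ orbitals with $\|\den(s)-(1,0,\pi\Id)\|_{C^1}\lesssim R^pe^{-\pi R^2}$.
\end{enumerate}
\end{theorem}

For the remainder we use Nash's theorem \cite[Theorem 2]{Nash56}: a closed surface with a smooth Riemannian metric has a smooth isometric embedding into any ball of $\R^{17}$.

\begin{lemma}\label{nash}
For every $M\geq1$ there is $K>0$ with the following property. Every smooth periodic triple $(\rho,j,h)$ with $h$ symmetric and
\[
\rho\geq1,\qquad\|\rho\|_{C^1}\leq M,\qquad\|j\|_{C^1}\leq M,\qquad h\geq K\,\Id
\]
is the density of a tuple of $204$ orbitals in $\cH(\Gamma,c_0)$.
\end{lemma}

\begin{proof}
We start with a product rule. For a tuple $u$ of orbitals with $|u|=1$ and current $j^u$, write $\nabla_lu=ij^u_lu+u_l^\perp$. Then $u_l^\perp$ is orthogonal to $u$, and the metric of $u$ is $g^u_{lm}=\Re\big((u_l^\perp)^*u^\perp_m\big)$. For a periodic unit vector $x$, define $j^x$, $x_l^\perp$ and $g^x$ in the same way with $\partial_l$ in place of $\nabla_l$. The tensor product $u\otimes x$ is a tuple of orbitals, and
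\[
\nabla_l(u\otimes x)=i(j^u_l+j^x_l)\,u\otimes x+u_l^\perp\otimes x+u\otimes x_l^\perp.
\]
The three terms lie in mutually orthogonal subspaces which do not depend on $l$. Hence currents and metrics add under tensor products. Moreover,
\begin{equation}\label{sqrt}
\den(\sqrt\rho\,u)=\Big(\rho,\ \rho j^u,\ \rho\,(g^u+j^u\otimes j^u)+\frac{\partial\rho\otimes\partial\rho}{4\rho}\Big).
\end{equation}
We take $u=v\otimes x\otimes\nu$. The factor $v$ carries the topology, $x$ adjusts the current and $\nu$ adjusts the metric.

Two generic sections of a complex line bundle on a surface have no common zero. After normalizing them we obtain a pair $v$ of orbitals in $\cH(\Gamma,c_0)$ with $|v|=1$, which we fix.

The field $\alpha:=j/\rho-j^v$ satisfies $\|\alpha\|_{C^1}\leq M'$, where $M'$ depends only on $M$ and $v$. Choose $\xi_1,\xi_2,\xi_3$ with $\xi_m\cdot\Gamma\subseteq2\pi\Z$ such that the open triangle with these vertices contains the closed disc of radius $M'$ about the origin. The barycentric coordinates $\beta_1,\beta_2,\beta_3$ are affine and positive on this disc. As in \cite{Nash54}, we use their square roots as amplitudes of plane waves:
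\[
x_m(k):=\sqrt{\beta_m(\alpha(k))}\,e^{i\xi_m\cdot k},\qquad m=1,2,3.
\]
Then $|x|=1$ and $j^x=\sum_m\beta_m(\alpha)\xi_m=\alpha$, and $g^x$ is bounded in terms of $M'$ and $\Gamma$.

It follows that
\[
G:=\frac h\rho-\frac{j\otimes j}{\rho^2}-\frac{\partial\rho\otimes\partial\rho}{4\rho^2}-g^v-g^x
\]
is a smooth Riemannian metric on $\T$ once $K$ is large in terms of $M$. Let $\Phi:(\T,G)\to\R^{17}$ be a smooth isometric embedding, and set
\[
\nu:=\frac1{\sqrt{17}}\Big(\cos(\sqrt{17}\,\Phi_m),\ \sin(\sqrt{17}\,\Phi_m)\Big)_{m=1}^{17}\in\R^{34}.
\]
This is a real unit vector, so $j^\nu=0$ and $g^\nu=G$. Thus $j^u=j/\rho$ and $g^u=g^v+g^x+G$. By \eqref{sqrt}, the tuple $\sqrt\rho\,u$ has density $(\rho,j,h)$. Its length is $2\cdot3\cdot34=204$.
\end{proof}

\begin{remark}\label{torus}
Apply the lemma to $(1,0,K\Id)$. All orbitals have the same multiplier, so $P$ is a map $\T\to\C P^{203}$ with Chern number $C$. It induces the flat metric $K\Id$. If $\Phi$ takes values in a small ball about the origin, then $\nu$ is injective and has a positive entry, so $k\mapsto[\nu(k)]$ is injective. Hence so is $k\mapsto[v\otimes x\otimes\nu]$. This gives an embedded flat torus with nonzero Chern number, contrary to the conjecture in \cite{VAYB22}.
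\end{remark}

\begin{proposition}[Exact correction]\label{correct}
Let $j$ be a smooth periodic vector field, let $g$ be a smooth periodic symmetric matrix field, and put $X:=(1,j,g+j\otimes j)$. There is $K_X>0$ such that the following holds. Let $0<t\leq\frac12$, and let $s$ be a tuple of $n$ orbitals with $\|\den(s)-X\|_{C^1}\leq t$. Then for every smooth periodic symmetric $g'\geq g+K_Xt\,\Id$ there is a band with $n+204$ orbitals, curvature $2\pi+\curl j$ and metric $g'$.
\end{proposition}

\begin{proof}
Let $X':=(1,j,g'+j\otimes j)$ and
\[
Y:=\frac{X'-(1-2t)\den(s)}t=2X+\Big(0,0,\frac{g'-g}t\Big)+(1-2t)\frac{X-\den(s)}t.
\]
The last summand has $C^1$ norm at most one. Hence the first component of $Y$ is at least $1$, and the first two components have $C^1$ norm at most $M:=2\|X\|_{C^1}+1$. The third component is at least $(K_X-M)\Id$. For large $K_X$, Lemma \ref{nash} gives a tuple $s'$ of $204$ orbitals with $\den(s')=Y$. The concatenation $(\sqrt{1-2t}\,s,\sqrt t\,s')$ has density $X'$, and Lemma \ref{dict}(a) applies.
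\end{proof}

\section{Proof of Theorem \ref{approx} by perturbation of theta functions}\label{S3}
Throughout this section $R$ is large and
\[
\delta:=e^{-\pi R^2/2}.
\]
Theta functions give the density $(1,0,\pi\Id)$ up to an error of order $\delta$. We then perturb them so as to reduce the error to order $\delta^2$. Without this second step, the construction would need twice the optimal number of orbitals.

\subsection{Choice of the sublattice}
Let $d$ be the covering radius of $\Gamma$. Take two vectors of length $R+2d$ which form the angle $\pi/3$, and choose $\lambda_1,\lambda_2\in\Gamma$ within distance $d$ of them. For $m\in\Z^2$ let $q(m):=(m_1^2+m_1m_2+m_2^2)^{1/2}$. Since $|m_1|+|m_2|\leq2q(m)$, we have for $R\geq4d$
\begin{equation}\label{lengths}
R\,q(m)\leq|m_1\lambda_1+m_2\lambda_2|\leq2R\,q(m).
\end{equation}
Set
\[
\Lambda:=\Z\lambda_1+\Z\lambda_2,\qquad n:=|\Lambda|=\frac{\sqrt3}2R^2+O(R),\qquad S:=\{\pm\lambda_1,\pm\lambda_2,\pm(\lambda_1-\lambda_2)\}.
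\]
Then $n\in\N$ and $\Lambda\subseteq\Gamma\subseteq\Gamma^\circ\subseteq\Lambda^\circ$. The points of $S$ correspond to $q=1$, and all other nonzero points have $q^2\geq3$. Hence \eqref{lengths} gives, for each fixed $r\geq0$,
\begin{equation}\label{gauss}
\sum_{y\in\Lambda\setminus\{0\}}|y|^re^{-\pi|y|^2/2}\lesssim R^r\delta,\qquad\sum_{y\in\Lambda\setminus(S\cup\{0\})}|y|^re^{-\pi|y|^2/2}\lesssim R^r\delta^3.
\end{equation}

\subsection{The starting tuple}
Let $\cK:=\cK(\Lambda,c_0|_\Lambda)$, a space of dimension $n$. The operators $T_\gamma$, $\gamma\in\Gamma$, act unitarily on $\cK$, and they commute because $|\Gamma|\in\N$. Choose an orthonormal basis $\theta_1,\dots,\theta_n$ of joint eigenvectors. Each $\theta_a$ is an orbital. For $\varphi\in\cF_0$, the function $\varphi\otimes\theta_a$ is a finite linear combination of the functions $D_y(b^*)^m\theta_a$. It is therefore an orbital with the same multiplier as $\theta_a$.

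The next identity is a form of Janssen's representation in Gabor analysis \cite{Janssen95}.

\begin{lemma}\label{janssen}
For $\varphi,\varphi'\in\cF_0$ we have
\[
B(\varphi,\varphi'):=\frac1n\sum_{a=1}^n(\varphi\otimes\theta_a)\,\overline{(\varphi'\otimes\theta_a)}=\sum_{y\in\Lambda}c_0(-y)\,(D_y\varphi,\varphi')\,e_{-y}.
\]
\end{lemma}

\begin{proof}
The left-hand side is smooth and periodic. For $y\in\Gamma^\circ$, \eqref{weyl} and Proposition \ref{landau} give
\[
\langle e_yB(\varphi,\varphi')\rangle=\frac1n\sum_a\big(D_y\varphi\otimes T_{-y}\theta_a,\ \varphi'\otimes\theta_a\big)=(D_y\varphi,\varphi')\,\frac{\tr_\cK T_{-y}}n.
\]
If $y\in\Lambda$, then $T_{-y}=c_0(-y)$ on $\cK$. If $y\notin\Lambda$, there is $y'\in\Lambda^\circ$ with $y\wedge y'\notin\Z$. Conjugation by $T_{y'}$, which preserves $\cK$, multiplies $T_{-y}$ by a number different from $1$. So the trace vanishes.
\end{proof}

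\subsubsection*{Proof of Theorem \ref{approx}(a)}
This is a Bergman kernel construction as in \cite{MO21}, read as a band over the smaller torus $\R^2/\Gamma$; compare also \cite{KM10}. Let $\theta:=n^{-1/2}(\theta_1,\dots,\theta_n)$, with density $(\rho,j,h)$. By \eqref{fock} we have $(D_y1,1)=e^{-\pi|y|^2/2}$. Lemma \ref{janssen} and \eqref{gauss} therefore give $\|\rho-1\|_{C^2}\lesssim R^2\delta$.

Set $\psi:=\frac12\log\rho$ and $u:=e^{-\psi}\theta$. The real and imaginary parts of the equation $\theta^*b\theta=0$ read $j=\frac12(-\partial_2\rho,\partial_1\rho)$. Hence the current of $u$ is $j/\rho=(-\partial_2\psi,\partial_1\psi)$. By Lemma \ref{dict}, the band $uu^*$ satisfies $\tr g=F=2\pi+\Delta\psi$. It is thus ideal, and $\sigma\lesssim R^2\delta$.\qed

\subsection{Construction of the perturbation}
For $\varphi\in\cF_0$ consider the tuple $s:=n^{-1/2}(\varphi\otimes\theta_a)_{a=1}^n$. Its density is
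\begin{equation}\label{densB}
\rho=B(\varphi,\varphi),\qquad j_l=\Im B(\nabla_l\varphi,\varphi),\qquad h_{lm}=\Re B(\nabla_l\varphi,\nabla_m\varphi).
\end{equation}
All its Fourier coefficients are controlled by the single function
\[
\chi(y):=(D_y\varphi,\varphi).
\]
Indeed, by \eqref{weyl},
\begin{equation}\label{gener}
(D_yD_{y'}\varphi,D_{y''}\varphi)=e^{i\pi(y''\wedge(y+y')-y\wedge y')}\chi(y+y'-y'').
\end{equation}
Write $|f|_{2,y}:=\max_{|\alpha|\leq2}|\partial^\alpha f(y)|$. We differentiate \eqref{gener} at $y'=y''=0$, at most once in each of these variables, and obtain
\begin{equation}\label{jet}
|(D_yZ\varphi,Z'\varphi)|\lesssim(1+|y|)^2\,|\chi|_{2,y},\qquad Z,Z'\in\{1,\nabla_1,\nabla_2\}.
\end{equation}
For $\varphi=1$, the function $\chi$ is the Gaussian $\chi_0(y):=e^{-\pi|y|^2/2}$. In view of \eqref{gauss}, we need to cancel its $2$-jets at the six points of $S$. To this end let
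\[
Q(t):=1-t+\tfrac12t^2,\qquad E(t):=e^tQ(t)=1+O(t^3),\qquad Q_\lambda(w):=Q(\sqrt\pi\,\lambda w),
\]
and define
\begin{equation}\label{pert}
\varphi:=1+\eta,\qquad\eta:=-\frac12\sum_{\lambda\in S}e^{-\pi|\lambda|^2/2}\,D_{-\lambda}Q_\lambda.
\end{equation}
With $1$ in place of $Q_\lambda$, this would be the first-order orthogonalization of a lattice of coherent states, as used for pulse design in \cite{SB03}. The polynomial factor makes the derivatives cancel as well.

\begin{lemma}\label{cancel}
For $\varphi$ as in \eqref{pert},
\[
\chi=\chi_0-\sum_{\lambda\in S}\Re\chi_\lambda+\chi_{\mathrm{quad}},
\]
where $\chi_\lambda(y):=\chi_0(y)\,E\big(\pi\lambda(\bar y-\bar\lambda)\big)$ and $\chi_{\mathrm{quad}}(y):=(D_y\eta,\eta)$. Moreover, $|\chi_0-\Re\chi_\lambda|_{2,\lambda}=0$ for every $\lambda\in S$.
\end{lemma}

\begin{proof}
By \eqref{fock} we have $\eta(w)=-\frac12\sum_\lambda E(\sqrt\pi\lambda w-\pi|\lambda|^2)$. Hence
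\[
(D_y\eta,1)=\chi_0(y)\,\eta(\sqrt\pi\,\bar y)=-\frac12\sum_{\lambda\in S}\chi_\lambda(y).
\]
Since $S=-S$ and $\chi_\lambda(-y)=\chi_{-\lambda}(y)$, this expression is even in $y$. So $(D_y1,\eta)=\overline{(D_{-y}\eta,1)}$ is its complex conjugate, and the formula for $\chi$ follows. The last assertion holds because $E(t)=1+O(t^3)$.
\end{proof}

\subsection{Estimates for the error}
We claim that
\begin{equation}\label{key}
|\chi-\chi_0|_{2,0}+\sum_{y\in\Lambda\setminus\{0\}}|y|^3\,|\chi|_{2,y}\lesssim R^p\delta^2.
\end{equation}
By Lemma \ref{cancel}, three kinds of terms remain: $\chi_0$ on $\Lambda\setminus(S\cup\{0\})$, each $\chi_\lambda$ on $\Lambda\setminus\{\lambda\}$, and $\chi_{\mathrm{quad}}$ on all of $\Lambda$.

\subsubsection*{Estimates on $\chi_0$}
We have $|\chi_0|_{2,y}\lesssim(1+|y|)^2e^{-\pi|y|^2/2}$. By the second bound in \eqref{gauss}, these terms contribute $O(R^5\delta^3)$.

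\subsubsection*{Estimates on $\chi_\lambda$}
Completing the square gives
\[
\chi_\lambda(y)=e^{-\pi|\lambda|^2/2}\,e^{-\pi|y-\lambda|^2/2}\,e^{i\pi y\wedge\lambda}\,Q\big(\pi\lambda(\bar y-\bar\lambda)\big).
\]
The first factor is at most $\delta$. If $y\in\Lambda\setminus\{\lambda\}$, then $|y-\lambda|\geq R\geq|\lambda|/2$, and therefore
\[
(1+|y|)^3\,|\chi_\lambda|_{2,y}\lesssim\delta\,|y-\lambda|^pe^{-\pi|y-\lambda|^2/2}.
\]
By the first bound in \eqref{gauss}, the sum over these $y$ is $O(R^p\delta^2)$. This includes $y=0$.

\subsubsection*{Estimates on $\chi_{\mathrm{quad}}$}
By \eqref{pert} and \eqref{weyl}, $\chi_{\mathrm{quad}}(y)$ is a linear combination of the $36$ functions
\[
e^{i\pi y\wedge(\lambda+\lambda')}\,(D_{y-\lambda+\lambda'}Q_\lambda,Q_{\lambda'}),\qquad\lambda,\lambda'\in S,
\]
with coefficients of modulus at most $\delta^2$. By \eqref{fock}, $(D_xQ_\lambda,Q_{\lambda'})$ is $e^{-\pi|x|^2/2}$ times a polynomial in $x,\bar x$ of degree at most four, with coefficients of size $O(R^4)$. Consequently,
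\[
(1+|y|)^3\,|\chi_{\mathrm{quad}}|_{2,y}\lesssim R^p\delta^2\sum_{\lambda,\lambda'\in S}e^{-|y-\lambda+\lambda'|^2}.
\]
Since $\sum_{x\in\Lambda}e^{-|x|^2}\lesssim1$, the sum over $y\in\Lambda$ is $O(R^p\delta^2)$. This proves \eqref{key}.

\subsubsection*{Proof of Theorem \ref{approx}(b)}
Let $Z,Z'\in\{1,\nabla_1,\nabla_2\}$. Lemma \ref{janssen}, \eqref{jet} and \eqref{key} give
\[
\|B(Z\varphi,Z'\varphi)-(Z\varphi,Z'\varphi)\|_{C^1}\lesssim\sum_{y\in\Lambda\setminus\{0\}}|y|^3|\chi|_{2,y}\lesssim R^p\delta^2.
\]
By \eqref{gener}, $(Z\varphi,Z'\varphi)$ is a fixed linear combination of derivatives of $\chi$ at $0$ of order at most two. The same combination for $\chi_0$ equals $(Z1,Z'1)$. By \eqref{key}, the two numbers differ by $O(R^p\delta^2)$. Finally, \eqref{ladder} gives $\nabla_11=-\sqrt\pi\,w$ and $\nabla_21=-i\sqrt\pi\,w$, so that
\[
(1,1)=1,\qquad(\nabla_l1,1)=0,\qquad\big(\Re(\nabla_l1,\nabla_m1)\big)_{l,m}=\pi\Id.
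\]
The assertion now follows from \eqref{densB}.\qed

\section{Proof of the main result}\label{S4}
It remains to bound the number of orbitals from below. Following \cite{CE03}, we call a real radial Schwartz function $f$ on $\R^2$ \emph{admissible} if
\[
f(x)\leq0\ \text{ for }|x|\geq1,\qquad\hat f\geq0,\qquad\hat f(0)>0.
\]
Then $f(0)>0$, and we set $\kappa_f:=\hat f(0)/(\pi f(0))$.

\begin{proposition}\label{lower}
Let $f$ be admissible. There are $L_0,K>0$, depending only on $f$ and $\Gamma$, with the following property. If $L\geq L_0$, and a band with $N$ orbitals and $\bar F=2\pi$ satisfies $\tau+\sigma^2\leq e^{-L}$, then
\[
N\geq\kappa_f\,(L-2\log L-K).
\]
\end{proposition}

\begin{proof}
In this proof $\delta:=e^{-L/2}$, and constants may depend on $f$ and $\Gamma$ but not on $N$ or the band. Let $u$ and $\psi$ be as in Lemma \ref{dict}(b), with $u_a\in\cH(\Gamma,c_a)$. Elliptic regularity and the embedding $H^2(\T)\subseteq L^\infty(\T)$ give $\|\psi\|_\infty\lesssim\sigma\leq\delta$. Put $s:=e^\psi u$. Then $|s|^2=1+O(\delta)$ uniformly. Since $\tr g-F$ is nonnegative and has mean $2\pi\tau$, \eqref{dbar} yields $\|bs\|\lesssim\delta$ in $\bigoplus_a\cH(\Gamma,c_a)$.

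Let $\theta$ be the orthogonal projection of $s$ onto
\[
V:=\bigoplus_{a=1}^N\cK(\Gamma,c_a),\qquad\dim V=NC.
\]
By Proposition \ref{landau} we have $b^*b\geq1$ on $V^\perp$. Hence $\|s-\theta\|\leq\|bs\|\lesssim\delta$ and $\|\theta\|=1+O(\delta)$. The operators $T_y$, $y\in\Gamma^\circ$, act unitarily on $V$. By \eqref{weyl} and \eqref{fock},
\[
\langle e_y|s|^2\rangle=(e_y\theta,\theta)+O(\delta)=e^{-\pi|y|^2/2}\,(T_{-y}\theta,\theta)+O(\delta),
\]
uniformly in $y\in\Gamma^\circ$. For $y\neq0$ the left-hand side is $O(\delta)$. Therefore
\begin{equation}\label{almost}
|(T_y\theta,\theta)|^2\lesssim\delta^2e^{\pi|y|^2},\qquad y\in\Gamma^\circ\setminus\{0\}.
\end{equation}

We now apply Lemma \ref{LP} to the lattice $\Gamma^\circ$. Since $|\Gamma^\circ|\dim V=N$, we obtain for $R\geq1$
\[
\frac{R^2\hat f(0)}N\|\theta\|^4\leq\sum_{y\in\Gamma^\circ}f(y/R)\,|(T_y\theta,\theta)|^2\leq f(0)\|\theta\|^4+O\big(R^2\delta^2e^{\pi R^2}\big).
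\]
In the second step we dropped the nonpositive terms with $|y|\geq R$, and used \eqref{almost} for the $O(R^2)$ terms with $0<|y|<R$. Choose $\pi R^2=L-2\log L$. Then the error term is $O(1/L)$, and
\[
N\geq\frac{\kappa_f\,(L-2\log L)}{1+O(1/L)}\geq\kappa_f\,(L-2\log L-K).\qedhere
\]
\end{proof}

\begin{remark}
The freedom to choose the orbital positions is essential in Theorem \ref{Main}(i). Suppose that only $m$ different multipliers occur, that is, the orbitals occupy $m$ sites of the unit cell. Since $\dim\cK(\Gamma,c)=C$, we can mix the orbitals at each site by a constant unitary matrix so that at most $C$ of them have a nonzero projection $\theta_a$. The other summands can then be omitted from $V$. Hence Proposition \ref{lower} also holds with $mC$ in place of $N$.
\end{remark}

\noindent\textit{Proof of Theorem \ref{Main}.}
We use the normalizations of Section \ref{setting}. Let $K_X$ be the constant of Proposition \ref{correct} for $X=(1,0,\pi\Id)$. Together with Theorem \ref{approx}(b), that proposition gives a constant $K_1$ such that, for all large $R$,
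\begin{equation}\label{upper}
\begin{gathered}
\text{if }\varepsilon\geq K_1R^pe^{-\pi R^2},\text{ then some band with }\tfrac{\sqrt3}2R^2+O(R)\text{ orbitals}\\
\text{has }F\equiv2\pi\text{ and }g\equiv(1+\varepsilon)\pi\Id.
\end{gathered}
\end{equation}

(i) If $2\sqrt{\det g}>|\bar F|$, then after normalization $g=(1+\varepsilon)\pi\Id$ with $\varepsilon>0$. Now \eqref{upper} applies for large $R$. Conversely, \eqref{roy} gives $\varepsilon\geq0$. If $\varepsilon=0$, then $\tau=\sigma=0$, which contradicts Proposition \ref{lower} as $L\to\infty$. Any admissible $f$ suffices here.

(ii) Let $L=\log\frac1\varepsilon$. The condition in \eqref{upper} holds for some $R$ with $\pi R^2=L+O(\log L)$. Thus $N(\varepsilon)\leq\frac{\sqrt3}{2\pi}L+O(\sqrt L)$. By Theorem \ref{magic} there is an admissible $f$ with $\kappa_f=\frac{\sqrt3}{2\pi}$. The bands in question have $\tau=\varepsilon$ and $\sigma=0$, so Proposition \ref{lower} gives $N(\varepsilon)\geq\frac{\sqrt3}{2\pi}L-O(\log L)$.

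(iii) Given a large $N$, choose $R$ with $R^2=\frac2{\sqrt3}N-O(\sqrt N)$ such that the bands of Theorem \ref{approx}(a) and of \eqref{upper} have at most $N$ orbitals. In \eqref{upper} take $\varepsilon=K_1R^pe^{-\pi R^2}$. After appending zero components, both bands have exactly $N$ orbitals. The first is ideal, the second solves \eqref{UG}, and both satisfy
\[
\tau+\sigma^2\lesssim R^pe^{-\pi R^2}=\exp\Big(-\frac{2\pi}{\sqrt3}N+O(\sqrt N)\Big).
\]
Conversely, take any band with $N$ orbitals and Chern number $C$. As in (i), $L:=-\log(\tau+\sigma^2)$ is finite. If $L$ exceeds a fixed constant, Proposition \ref{lower} gives first $L\lesssim N$ and then $L\leq\frac{2\pi}{\sqrt3}N+2\log N+O(1)$. So in all cases
\[
\tau+\sigma^2\gtrsim N^{-2}e^{-2\pi N/\sqrt3},
\]
which completes the proof.\qed

\appendix
\section{Landau levels on a torus}\label{AppA}
We recall the standard proof of Proposition \ref{landau}. Since $2\sqrt\pi\,b=2\partial_{\bar k}+\pi k$, the elements of $\cK(\Lambda,c)$ are the functions $\theta=e^{-\pi|k|^2/2}f(k)$ in $\cH(\Lambda,c)$ with $f$ entire. They are the holomorphic sections of a line bundle of degree $|\Lambda|>0$ on an elliptic curve. By the Riemann--Roch theorem, they form a space of dimension $|\Lambda|$.

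The operator $b^*b$ is elliptic and nonnegative, so $\cH(\Lambda,c)$ has an orthonormal basis of smooth eigenfunctions. By \eqref{ladder}, $b$ lowers eigenvalues by one and $b^*$ raises them by one. Hence the eigenvalues are the nonnegative integers, and $(b^*)^m/\sqrt{m!}$ maps $\cK(\Lambda,c)$ unitarily onto the $m$-th eigenspace. This gives the tensor decomposition and the action of $b$ and $b^*$. For $y\in\Lambda^\circ$, the operator $T_y$ commutes with both, so it acts on the second factor.

For $\theta$ as above one computes
\[
D_y\theta=e^{-\pi|y|^2/2}e^{-\pi|k|^2/2}e^{-\pi y\bar k}f(k+y),\qquad(-\sqrt\pi\,b^*)^m\theta=e^{-\pi|k|^2/2}(\partial_k-\pi\bar k)^mf.
\]
Taylor expansion of $e^{-\pi y\bar k}f(k+y)$ in $y$ gives \eqref{fock} for $\varphi=1$. The relation $D_yb^*=(b^*+\sqrt\pi\,\bar y)D_y$ extends it to polynomials, and the general case follows by density.\qed

\section{The linear programming bound}\label{AppB}
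The following lemma adapts the Poisson summation argument of Cohn and Elkies \cite{CE03} from point configurations to projective representations.

\begin{lemma}\label{LP}
Let $\Sigma\subseteq\R^2$ be a lattice. Let $T_y$, $y\in\Sigma$, be unitary operators on a finite-dimensional Hilbert space $V$ such that $T_yT_{y'}$ is always a scalar multiple of $T_{y+y'}$. Then for every admissible $f$, every $R>0$ and every $\theta\in V$,
\[
\sum_{y\in\Sigma}f(y/R)\,|(T_y\theta,\theta)|^2\geq\frac{R^2\hat f(0)}{|\Sigma|\dim V}\,\|\theta\|^4.
\]
\end{lemma}

\begin{proof}
The maps $\Theta\mapsto T_y\Theta T_y^*$ form a unitary representation of the abelian group $\Sigma$ on $\operatorname{End}(V)$ with the Hilbert--Schmidt inner product. There is an orthonormal basis of joint eigenvectors which contains the fixed vector $\Id/\sqrt{\dim V}$. Expanding $\Theta=\theta\theta^*$ in this basis, we obtain a finite sum
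\[
|(T_y\theta,\theta)|^2=\tr(T_y\Theta T_y^*\Theta)=\sum_{m\geq0}\mu_me^{2\pi ix_m\cdot y}
\]
with $\mu_m\geq0$, $x_0=0$ and $\mu_0=\|\theta\|^4/\dim V$. Let $\Sigma^*$ be the dual lattice. By Poisson summation,
\[
\sum_{y\in\Sigma}f(y/R)\,e^{2\pi ix\cdot y}=\frac{R^2}{|\Sigma|}\sum_{\xi\in\Sigma^*}\hat f\big(R(\xi-x)\big).
\]
This is nonnegative for every $x$, and it is at least $R^2\hat f(0)/|\Sigma|$ for $x=0$.
\end{proof}

An admissible function bounds the center density of circle packings by $f(0)/(4\hat f(0))$. In \cite{CE03} the bound $0.28868$ is obtained with a polynomial times a Gaussian, which gives $\kappa_f\geq1.732/(2\pi)$. The optimal value was conjectured there and has recently been established.

\begin{theorem}[\cite{OAI26}]\label{magic}
There is an admissible function on $\R^2$ with $f(0)/\hat f(0)=2/\sqrt3$.
\end{theorem}

\section{Bands with nonconstant geometry}\label{AppC}
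We keep the normalization \eqref{normal}. Let $U$, $\beta$ and $H$ be a smooth periodic real function, vector field and symmetric matrix field. We call $(U,\beta,H)$ \emph{nonnegative} if
\[
\Big\langle U|s|^2+\sum_l\beta_l\Im(\bar s\,\nabla_ls)+\sum_{l,m}H_{lm}\nabla_ls\,\overline{\nabla_ms}\Big\rangle\geq0
\]
for every orbital $s$. This means that the periodic magnetic Schr\"odinger operator with these coefficients is nonnegative on all Bloch functions. For example, $(-2\pi,0,\Id)$ is nonnegative, and it yields the inequality $\langle\tr g\rangle\geq2\pi$ when $F$ is constant. Inequalities of this type are the only obstructions, in the following sense.

\begin{theorem}\label{general}
Let $F$ be a smooth periodic function with mean $2\pi$, let $j_F$ be as in Lemma \ref{dict}(b), and let $g$ be a smooth periodic symmetric matrix field. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
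\item For every $\varepsilon>0$ there is a band with curvature $F$ and metric $g+\varepsilon\Id$.
\item For every nonnegative $(U,\beta,H)$ we have $\big\langle U+\beta\cdot j_F+\tr\big(H(g+j_F\otimes j_F)\big)\big\rangle\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the convex cone of densities of finite tuples, and let $X:=(1,j_F,g+j_F\otimes j_F)$. If (a) holds, then $X+(0,0,\varepsilon\Id)\in\mathcal C$ by Lemma \ref{dict}(b). Summing the defining inequality over the orbitals and letting $\varepsilon\to0$ gives (b).

Assume (b). By Proposition \ref{correct}, it suffices to show that $X$ lies in the $C^1$ closure $\overline{\mathcal C}$. For every $y\in\R^2$, the operator $T_y$ maps orbitals to orbitals and translates their densities. Hence $\overline{\mathcal C}$ is invariant under convolution with a standard mollifier $\phi$. Suppose that $X\notin\overline{\mathcal C}$. Then $X*\phi\notin\overline{\mathcal C}$ if $\phi$ has small support. The Hahn--Banach theorem gives a continuous linear functional $\ell$ with $\ell\geq0$ on $\overline{\mathcal C}$ and $\ell(X*\phi)<0$. The functional $Y\mapsto\ell(Y*\phi)$ is integration against a smooth periodic triple. It is nonnegative on $\mathcal C$ and negative at $X$, which contradicts (b).
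\end{proof}

\end{document}
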